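\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cip}{\stackrel{\P}{\rightarrow}}
\newcommand{\cid}{\stackrel{d}{\rightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Heavy-tailed sample autocovariance matrices]{Sample autocovariance matrices of heavy-tailed linear processes: an exact criterion and long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

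\begin{abstract}
Consider a $p$-dimensional linear process, observed at $n$ time points, whose noise is regularly varying with index $\alpha\in(0,4)$. Heiny and Mikosch approximated the singular values of its sample autocovariance matrices in terms of the extremes of the noise, for coefficients in $\ell^q$ with $q<\min(\alpha/2,1)$. For $\alpha\in(2,4)$ we give a necessary and sufficient condition for this approximation, valid for all square summable coefficients and all sequences $p\to\infty$: the sample autocovariance matrices of the Gaussian field with the same coefficients must have negligible fluctuations. We deduce the best summability exponent, which admits long memory and equals $2\alpha/(3\alpha-4)$ when $p$ and $n$ are proportional. For $\alpha\le2$ we prove the approximation for every $q<\alpha$ and every polynomial growth rate of $p$. We also identify the leading eigenvectors for infinite filters, without assuming simple eigenvalues.
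\end{abstract}
\keywords{Regular variation, sample autocovariance matrix, long memory, largest eigenvalues, eigenvectors, Gaussian comparison}
\subjclass{Primary 60B20; Secondary 60E15, 60G10, 60G70}
\maketitle

\section{Introduction}

\subsection{Earlier work}
When the entries of a large random matrix are regularly varying with index $\alpha<4$, a few very large entries determine the top of the spectrum. For independent entries this goes back to Soshnikov \cite{So} and Auffinger, Ben Arous and P\'ech\'e \cite{ABP}; general growth rates of the dimension were treated in \cite{HM17}. Sample covariance matrices of linear processes were studied in \cite{DPS} for independent rows, and in \cite{DMP,DHMX} for fields that are dependent in both directions. The paper \cite{BCHJ} covers $m$-dependent fields.

The work closest to ours is Heiny and Mikosch \cite{HM}. They approximate all eigenvalues of sums of squared sample autocovariance matrices. For filters with finitely many non-zero coefficients they also describe the leading eigenvectors, and they suggest that infinite filters might be handled under a further decay condition.

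All these results on linear processes require at least absolutely summable coefficients. For one-dimensional series more is known. The stable limit theory of Davis and Resnick \cite{DR} for sample autocovariances was extended to long memory in \cite{KT} for $1<\alpha<2$. For $2<\alpha<4$ and coefficients of order $l^{d-1}$, Horv\'ath and Kokoszka \cite{HK} found a stable limit if $d<1/\alpha$ and a Rosenblatt limit if $d>1/\alpha$. In high dimension, extreme eigenvalues under long memory have been studied for light tails; see \cite{MNT}.

\subsection{The model}
We observe the field
\begin{equation}\label{eq:model}
X_{it}=\sum_{k,l\in\Z}h_{kl}Z_{i-k,t-l},\qquad i,t\in\Z,
\end{equation}
where $i$ is the coordinate and $t$ is time. The following assumptions hold throughout.

\subsubsection*{Dimension}
The number of coordinates $p=p_n$ tends to infinity with the sample size $n$. We write $N=np$.

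\subsubsection*{Noise}
The $Z_{it}$ are iid copies of a random variable $Z$ with
\begin{equation}\label{eq:rv}
\P(|Z|>x)=x^{-\alpha}L(x),\qquad \alpha\in(0,4),
\end{equation}
where $L$ is slowly varying. If $\alpha>1$, we assume $\E Z=0$. No balance between the two tails is needed.

\subsubsection*{Coefficients}
The real array $h=(h_{kl})$ is not zero, and
\begin{equation}\label{eq:h}
\|h\|_q^q=\sum_{k,l}|h_{kl}|^q<\infty\qquad\text{for some $q\in(0,2]$ with $q<\alpha$.}
\end{equation}
Then \eqref{eq:model} converges in $L^q$ and almost surely. There is little room to weaken \eqref{eq:h}. For $\alpha>2$ it says that $h\in\ell^2$, which is necessary for convergence. For $\alpha\le2$, convergence forces $h\in\ell^q$ for all $q>\alpha$, by the Borel--Cantelli lemma.

\subsection{The matrices of interest}
Choose $a_k$ with $k\,\P(|Z|>a_k)\to1$, so that $a_N=N^{1/\alpha+o(1)}$. For a lag $s\ge0$, let $X(s)=(X_{i,t+s})_{i\le p,\,t\le n}$. We center the sample autocovariance matrix as follows:
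\[
C_n(s)=X(0)X(s)'-n\sigma_n^2\,\Sigma(s),\qquad
\Sigma(s)=\Big(\sum_{k,l}h_{kl}h_{k+j-i,l+s}\Big)_{i,j\le p},
\]
where
\[
\sigma_n^2=\begin{cases}0,&\alpha<2,\\ \E[Z^2\1(|Z|\le a_N)],&\alpha=2,\\ \E Z^2,&\alpha>2.\end{cases}
\]
Thus nothing is subtracted for $\alpha<2$, and the mean is subtracted for $\alpha>2$. As in \cite{HM}, we fix $0\le s_1\le s_2$ and study
\[
P_n=\sum_{s=s_1}^{s_2}C_n(s)C_n(s)',\qquad\text{with eigenvalues }\lambda_1\ge\dots\ge\lambda_p .
\]

\subsection{Contribution and outline}
Theorem 3.1 of \cite{HM} assumes $q<\min(\alpha/2,1)$, a regularly varying dimension $p=n^{\beta+o(1)}$ with $\beta\le1$, and $\alpha\ne2(1+\beta)$. We ask when its conclusion is actually true.

After some notation in Section~\ref{sec:not}, we answer this question in Section~\ref{sec:res}. For $\alpha>2$, Theorem~\ref{thm:main} gives a necessary and sufficient condition, for every filter that defines a field and every $p\to\infty$. For $\alpha\le2$ it shows that \eqref{eq:h} and polynomial growth of $p$ suffice. Theorem~\ref{thm:sharp} turns the condition into an explicit and optimal summability exponent. Theorem~\ref{thm:vec} describes the eigenvectors for infinite filters; no additional decay is needed. The proofs are in Section~\ref{sec:proofs}, and the results that we quote are collected in the Appendix.

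\section{Further notation}\label{sec:not}

\subsubsection*{Norms}
We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $|\cdot|$ for the Euclidean norm. Vectors in $\R^p$ and $p\times p$ matrices are padded with zeros and regarded as elements of, and operators on, $\ell^2(\Z)$. The letter $c$ denotes positive constants that do not depend on $n$.

\subsubsection*{Operators built from the filter}
Let $S$ be the shift $Se_i=e_{i+1}$ on $\ell^2(\Z)$. For an operator $M$, put $M_i=S^iMS^{-i}$. Define
\[
M(s)=\Big(\sum_l h_{il}h_{j,l+s}\Big)_{i,j\in\Z},\qquad K=\sum_{s=s_1}^{s_2}M(s)M(s)'.
\]
Since $\|M(s)\|_F\le\|h\|_2^2$, the operator $K$ is compact and non-negative. Its eigenvalues are $v_1^2\ge v_2^2\ge\cdots$.

\subsubsection*{Extremes and row sums of the noise}
Let $U=\{1,\dots,p\}\times\{1,\dots,n\}$. Let $Z_{(1)}^2\ge Z_{(2)}^2\ge\cdots$ be the ordered values of $(Z_u^2)_{u\in U}$, and let $L_j$ be the row that contains $Z_{(j)}^2$. For fixed $k$,
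\begin{equation}\label{eq:os}
a_N^{-4}\big(Z_{(1)}^4,\dots,Z_{(k)}^4\big)\cid\big(\Gamma_1^{-4/\alpha},\dots,\Gamma_k^{-4/\alpha}\big),
\end{equation}
where $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit rate Poisson process on $(0,\infty)$; see \cite{Re}. Put
\[
D_i=\sum_{t=1}^n(Z_{it}^2-\sigma_n^2),\qquad i=1,\dots,p.
\]

\subsubsection*{Approximating values}
Counting multiplicities, let $\gamma_1\ge\dots\ge\gamma_p$ be the $p$ largest of the numbers $D_j^2v_b^2$, and let $\delta_1\ge\dots\ge\delta_p$ be the $p$ largest of the numbers $Z_{(j)}^4v_b^2$. In both cases $j\le p$ and $b\ge1$.

\subsubsection*{The Gaussian field}
Define $G(s)$ like $X(s)$, with iid standard normal variables $g_{it}$ in place of $Z_{it}$. Write $G=G(0)$ and
\[
\rho_n(s)=\E\big\|G(0)G(s)'-n\Sigma(s)\big\|,\qquad T=p^{-1}\E[G'G].
\]
The number $\rho_n(s)$ depends only on $h,n,p,s$. The $n\times n$ matrix $T$ is the covariance matrix of one row of $G$.

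\section{Approximation of the eigenvalues and eigenvectors}\label{sec:res}

\subsection{Eigenvalues}

\begin{theorem}[Eigenvalues of $P_n$]\label{thm:main}
Assume \eqref{eq:rv} and \eqref{eq:h}, with $\E Z=0$ if $\alpha>1$, and let $p\to\infty$. Consider the statements
\begin{itemize}
\item[(a)] $a_N^{-2}\big\|C_n(s)-\sum_{i=1}^pD_iM_i(s)\big\|\cip0$ for $s=s_1,\dots,s_2$;
\item[(b)] $a_N^{-4}\max_{i\le p}|\lambda_i-\gamma_i|\cip0$;
\item[(c)] $a_N^{-4}\max_{i\le p}|\lambda_i-\delta_i|\cip0$;
\item[(d)] $\P(\lambda_1\le c\,Z_{(1)}^4)\to1$ for some constant $c$.
\end{itemize}
\begin{enumerate}
\item If $0<\alpha\le2$ and $\log p=O(\log n)$, then all four statements hold.
\item If $2<\alpha<4$, then each of the four statements is equivalent to
\begin{equation}\label{eq:G}
\rho_n(s)=o(a_N^2),\qquad s=s_1,\dots,s_2.\tag{G}
\end{equation}
\end{enumerate}
\end{theorem}

In particular, for $\alpha>2$ the validity of the approximation depends on the law of $Z$ only through $a_N$. Moreover, the crude bound (d) on one eigenvalue already implies the approximation of all of them.

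\begin{remark}\label{rem:HM}
Statements (b) and (c) are the two conclusions of \cite[Theorem~3.1]{HM}, where (c) is obtained for $\alpha<2(1+\beta)$ only. In that range, \cite{HM} does not center $C_n(s)$ or $D_i$. This makes no difference, because then $n\sigma_n^2=o(a_N^2)$ and $\|\Sigma(s)\|\le\|h\|_1^2$. For $\alpha>2$, the hypotheses of \cite{HM} imply \eqref{eq:G} by part (3) of the next theorem. Hence Theorem~\ref{thm:main} contains that result.
\end{remark}

\subsection{The admissible range of memory}
For $2<\alpha<4$ and $\beta\in[0,\infty)$, define
\[
d_1=\frac{1+\beta}{\alpha}-\frac\beta2,\qquad
d_2=\frac{1+\beta}{\beta}\Big(\frac2\alpha-\frac12\Big),\qquad d^*=\min(d_1,d_2),
\]
with $d_2=\infty$ if $\beta=0$. Note that $d^*>0$ whenever $\beta\le1$.

\begin{theorem}[The optimal exponent]\label{thm:sharp}
Let $2<\alpha<4$, $1\le q\le2$ and $\theta=1-1/q$.
\begin{enumerate}
\item If $h\in\ell^q$, then for all $s\ge0$,
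\[
\rho_n(s)\le c\log N\,\big(p\,n^{2\theta}+p^{\theta}\sqrt N\big).
\]
\item Suppose that $\log p/\log n\to\beta$. If $\theta<d^*$, then \eqref{eq:G} holds for every $h\in\ell^q$ and all $s_1\le s_2$. If $\theta>d^*$, there is an $h\in\ell^q$ for which each of {\rm(a)--(d)} fails, for all $s_1\le s_2$.
\item If $h\in\ell^1$, then $p=o(a_N^2)$ implies \eqref{eq:G}. For $s_1=0$ the converse also holds.
\end{enumerate}
\end{theorem}

For $\beta=1$ the condition $\theta<d^*$ reads $q<2\alpha/(3\alpha-4)$. This bound decreases from $2$ to $1$ as $\alpha$ runs through $(2,4)$.

\begin{example}\label{ex:two}
The numbers $d_1$ and $d_2$ correspond to two different mechanisms. Let $0<d<1/2$; coefficients that are not listed are zero.

\emph{Long memory in time.} Take $h_{0l}=l^{d-1}$ for $l\ge1$. We show in Section~\ref{sec:sharp} that $\rho_n(s)\ge c\,p\,n^{2d}$, so the approximation fails for $d>d_1$. For $\beta=0$ we have $d^*=d_1=1/\alpha$, which is the univariate threshold of \cite{HK}.

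\emph{Long memory across coordinates.} Take $h_{k0}=k^{d-1}$ for $k\ge1$. Then $\rho_n(s)\ge c\,p^d\sqrt N$, so the approximation fails for $d>d_2$. This restriction has no univariate counterpart. It is the stronger of the two when $0<\beta<1$ and $\alpha$ is close to $4$.
\end{example}

\subsection{Eigenvectors}
Arrange the pairs $(j,b)$ by decreasing value of $Z_{(j)}^4v_b^2$, breaking ties lexicographically. Let $(j_i,b_i)$ be the $i$th pair. Then $\delta_i=Z_{(j_i)}^4v_{b_i}^2$ and $j_i,b_i\le i$. Let $\mathcal E_b\subset\ell^2(\Z)$ be the eigenspace of $K$ for $v_b^2$, and let $y_i$ be a unit eigenvector of $P_n$ for $\lambda_i$.

\begin{theorem}[Eigenvectors of $P_n$]\label{thm:vec}
In the setting of Theorem~\ref{thm:main}, let $K\ne0$. Suppose that either $\alpha\le2$ and $\log p=O(\log n)$, or $\alpha>2$ and \eqref{eq:G} holds. Then, for each fixed $i$,
\[
\dist\big(y_i,\;S^{L_{j_i}}\mathcal E_{b_i}\big)\cip0 .
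\]
\end{theorem}

If the positive eigenvalues of $K$ are simple, then $y_i$ is, up to sign and a vanishing error, the $b_i$th eigenvector of $K$ moved to row $L_{j_i}$. For finite filters this is the structure found in \cite[Theorem~3.3]{HM}.

\subsection{Point process convergence}
The cluster Poisson limit of \cite{HM} extends to the same range. Write $\Delta_x$ for the unit mass at $x$.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:vec}, in the space of point measures on $(0,\infty)$ with the vague topology,
\[
\sum_{i=1}^p\Delta_{a_N^{-4}\lambda_i}\cid\sum_{j\ge1}\ \sum_{b:\,v_b>0}\Delta_{\Gamma_j^{-4/\alpha}v_b^2}.
\]
\end{corollary}

Indeed, $(\delta_1,\dots,\delta_k)$ is a continuous homogeneous function of $(Z_{(1)}^4,\dots,Z_{(k)}^4)$. By (c) and \eqref{eq:os}, the $k$ largest points converge jointly for every $k$, and the limiting points accumulate only at zero.

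We do not determine the limit law when \eqref{eq:G} fails, or the correct normalization when $K=0$.

\section{Proofs}\label{sec:proofs}

\subsection{Outline and preliminaries}
By rescaling, we assume that $\|h\|_2=1$, and that $\E Z^2=1$ if $\alpha>2$. We write $a=a_N$. Fix $s\ge0$, and for $u=(k,l)\in\Z^2$ define the $p\times n$ matrices
\[
B_u=(h_{i-k,t-l})_{(i,t)\in U},\qquad \bar B_u=(h_{i-k,t+s-l})_{(i,t)\in U}.
\]
Then $X(0)=\sum_uZ_uB_u$ and $X(s)=\sum_uZ_u\bar B_u$. Furthermore,
\begin{equation}\label{eq:B}
\|B_u\|_F\le1,\quad \sum_u\|B_u\|_F^2=N,\quad \sum_u\|B_u\|_F^q\le N\|h\|_q^q,\quad \sum_uB_u'B_u=pT,
\end{equation}
and the same relations hold for $\bar B_u$. Since $\sum_uB_u\bar B_u'=n\Sigma(s)$, we have $C_n(s)=Q_n(s)+W_n(s)$, where
\[
Q_n(s)=\sum_u(Z_u^2-\sigma_n^2)B_u\bar B_u',\qquad W_n(s)=\sum_{u\ne w}Z_uZ_wB_u\bar B_w'.
\]
The first series converges absolutely a.s., because $\sum_u\|B_u\bar B_u'\|_F^{q/2}<\infty$ and $\E|Z|^q<\infty$. Hence the second converges in probability along finite boxes increasing to $\Z^2$. Moment bounds for finite sums pass to the limit by Fatou's lemma or by $L^2$ convergence.

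Separating squares from mixed products is the classical approach \cite{DR}. The squares lead to the block diagonal approximation of \cite{DMP,HM}, and we shall see that this needs nothing beyond \eqref{eq:h}. For $\tau\in(0,1)$, let $k_\tau$ be the number of $u\in U$ with $|Z_u|>\tau a$. We write $Y_{n,\tau}=o_*(x_n)$ if
\[
\lim_{\tau\downarrow0}\limsup_{n\to\infty}\P(|Y_{n,\tau}|>\eta x_n)=0\qquad\text{for all }\eta>0.
\]
For variables that do not depend on $\tau$, this means $o_\P(x_n)$.

\begin{proposition}[Squares]\label{prop:Q}
We have
\begin{equation}\label{eq:Q1}
\Big\|Q_n(s)-\sum_{i=1}^pD_iM_i(s)\Big\|_F=o_\P(a^2).
\end{equation}
For every fixed operator $M$ with $\|M\|_F<\infty$,
\begin{equation}\label{eq:Q2}
\Big\|\sum_{i=1}^pD_iM_i-\sum_{j\le k_\tau}Z_{(j)}^2M_{L_j}\Big\|_F=o_*(a^2).
\end{equation}
\end{proposition}

The main work concerns the mixed products.

\begin{theorem}[Mixed products]\label{thm:W}
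\leavevmode
\begin{enumerate}
\item If $\alpha\le2$ and $\log p=O(\log n)$, then $\|W_n(s)\|=o_\P(a^2)$.
\item If $\alpha>2$ and $\rho_n(s)=o(a^2)$, then $\E\|W_n(s)\|=o(a^2)$.
\item If $\alpha>2$ and $\P(\|C_n(s)\|>c_0Z_{(1)}^2)\to0$ for some constant $c_0>0$, then $\rho_n(s)=o(a^2)$.
\end{enumerate}
\end{theorem}

Without absolute summability, $W_n(s)$ cannot be reduced to the iid case by the triangle inequality. We instead compare it with its Gaussian counterpart, in both directions and with the loss of constant factors only. The following covariance estimate will also be used.

\begin{lemma}\label{lem:cov}
If $h\in\ell^q$ with $1\le q\le2$, and $\theta=1-1/q$, then
\[
\|T\|\le c\,n^{2\theta},\qquad \|\E[GTG']\|\le c\,p^{2\theta}\max(n,n^{4\theta}).
\]
\end{lemma}

\begin{proof}
Put $f_j=(\sum_k|h_{kj}|^q)^{1/q}$ and $\pi_l=\sum_jf_jf_{j+l}$. Then $f\in\ell^q$, so $\pi\in\ell^{1/(1-2\theta)}$ by Young's inequality. H\"older's inequality gives
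\[
\sum_{|l|<n}\pi_l\le c\,n^{2\theta},\qquad \sum_{|l|<n}\pi_l^2\le c\max(1,n^{4\theta-1}).
\]
The first claim follows because $|T_{tt'}|\le\pi_{t-t'}$.

Let $x\in\R^p$ be a unit vector. By Young's inequality, the sequence $(\sum_ix_ih_{i-k,j})_{k\in\Z}$ has Euclidean norm at most $\|x\|_{2/(1+2\theta)}f_j\le p^\theta f_j$. The covariance of the entries $t$ and $t'$ of $G'x$ is therefore at most $p^{2\theta}\pi_{t-t'}$ in absolute value. Hence $x'\E[GTG']x\le np^{2\theta}\sum_{|l|<n}\pi_l^2$.
\end{proof}

We first deduce Theorems~\ref{thm:main} and~\ref{thm:vec} from Proposition~\ref{prop:Q} and Theorem~\ref{thm:W}.

\subsection{Proof of Theorem~\ref{thm:main}}
We begin with the implication (a)$\Rightarrow$(c). Choose $m=m(\tau)$ so large that the compressions $M^\tau(s)$ of $M(s)$ to the coordinates $-m,\dots,m$ satisfy $\|M(s)-M^\tau(s)\|\le\tau^{\alpha+1}$ for $s_1\le s\le s_2$. Since $\E k_\tau\to\tau^{-\alpha}$, we have $k_\tau Z_{(1)}^2\tau^{\alpha+1}=o_*(a^2)$. Thus (a) and \eqref{eq:Q2} give
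\[
\Big\|C_n(s)-\sum_{j\le k_\tau}Z_{(j)}^2M^\tau_{L_j}(s)\Big\|=o_*(a^2).
\]
Let $\Omega_n$ be the event that $|L_j-L_{j'}|>2m$ for all $j<j'\le k_\tau$. For fixed $\tau$,
\[
\P(\Omega_n^c)\le N(4m+1)n\,\P(|Z|>\tau a)^2=O(1/p).
\]
On $\Omega_n$ the approximating sum is block diagonal and has norm at most $Z_{(1)}^2=O_\P(a^2)$. With $K^\tau=\sum_{s=s_1}^{s_2}M^\tau(s)M^\tau(s)'$, it follows that
\begin{equation}\label{eq:P}
\Big\|P_n-\sum_{j\le k_\tau}Z_{(j)}^4K^\tau_{L_j}\Big\|=o_*(a^4),\qquad \lim_{\tau\downarrow0}\|K^\tau-K\|=0.
\end{equation}
On $\Omega_n$, the non-zero eigenvalues of the sum in \eqref{eq:P} are the products of the $Z_{(j)}^4$, $j\le k_\tau$, with the non-zero eigenvalues of $K^\tau$. Decreasing rearrangement is a contraction for the supremum norm. So, by Weyl's inequality, the ordered eigenvalues of this sum differ from the $\delta_i$ by at most
\[
Z_{(1)}^4\|K-K^\tau\|+\tau^4a^4v_1^2=o_*(a^4).
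\]
A second application of Weyl's inequality proves (c).

Next, apply \eqref{eq:Q2} to $M=e_0e_0'$. On $\Omega_n$ the rows $L_1,\dots,L_{k_\tau}$ are distinct, and $Z_{(j)}^2\le\tau^2a^2$ for $j>k_\tau$. Hence the ordered values of $|D_1|,\dots,|D_p|$ differ from $Z_{(1)}^2,\dots,Z_{(p)}^2$ by $o_\P(a^2)$, uniformly in the index. Consequently $\max_i|\gamma_i-\delta_i|=o_\P(a^4)$, so (b) and (c) are always equivalent.

Since $\delta_1=v_1^2Z_{(1)}^4$ and $a^{-4}Z_{(1)}^4$ has a strictly positive limit in distribution, (c) implies (d) with the constant $v_1^2+1$.

By \eqref{eq:Q1} and Theorem~\ref{thm:W}(1),(2), statement (a) holds under the hypothesis of part (1), and also under \eqref{eq:G} if $\alpha>2$. Finally, $\|C_n(s)\|^2\le\lambda_1$ for $s_1\le s\le s_2$. So for $\alpha>2$, statement (d) implies \eqref{eq:G} by Theorem~\ref{thm:W}(3). \qed

\subsection{Proof of Theorem~\ref{thm:vec}}
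Let $\vartheta_n$ be the distance from $\delta_i$ to the set formed by $0$ and all numbers $Z_{(j)}^4v_b^2$ with $(j,v_b)\ne(j_i,v_{b_i})$. We claim that $a^{-4}\vartheta_n$ is bounded away from zero in probability.

Since $\delta_i\ge Z_{(i+1)}^4v_1^2$, indices $j>i+1$ do not affect $\vartheta_n$. For $x\in(0,\infty)^{i+1}$, put
\[
\varphi(x)=\min_{j,b\le i,\ v_b>0}\dist\Big(x_jv_b^2,\ \{0\}\cup\{x_{j'}v_{b'}^2: j'\le i+1,\ (j',v_{b'})\ne(j,v_b)\}\Big).
\]
This function is continuous. Because $v_b\to0$, it is positive outside countably many hyperplanes. With probability tending to one, $a^{-4}\vartheta_n\ge\varphi(a^{-4}Z_{(1)}^4,\dots,a^{-4}Z_{(i+1)}^4)$. The limit in \eqref{eq:os} has a density, so the claim follows.

We may work on $\Omega_n\cap\{k_\tau\ge i\}$, whose probability tends to one as $n\to\infty$ and then $\tau\downarrow0$. Write
\[
y_i=z_0+\sum_{j=1}^{k_\tau}S^{L_j}z_j,
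\]
where $z_1,z_2,\dots$ are supported in $[-m,m]$ and $z_0$ vanishes on all the intervals $[L_j-m,L_j+m]$. From $P_ny_i=\lambda_iy_i$, statement (c), and both parts of \eqref{eq:P}, we obtain
\[
\delta_i^2|z_0|^2+\sum_{j=1}^{k_\tau}\big|(Z_{(j)}^4K-\delta_i)z_j\big|^2=o_*(a^8).
\]
By the spectral theorem for $K$, the left side is at least
\[
\vartheta_n^2\Big(\sum_{0\le j\le k_\tau,\ j\ne j_i}|z_j|^2+\dist(z_{j_i},\mathcal E_{b_i})^2\Big)\ge\tfrac12\,\vartheta_n^2\dist\big(y_i,S^{L_{j_i}}\mathcal E_{b_i}\big)^2 .
\]
Together with the claim, this proves the theorem. \qed

\subsection{Proof of Proposition~\ref{prop:Q}}
For fixed $\tau\in(0,1]$, regular variation and Karamata's theorem give
\begin{equation}\label{eq:kar}
\begin{gathered}
N\,\E[Z^4\1(|Z|\le\tau a)]\sim\frac{\alpha}{4-\alpha}\tau^{4-\alpha}a^4,\qquad
N\,\E[|Z|^r\1(|Z|>a)]=O(a^r)\quad(0<r<\alpha),\\
N\,\big|\sigma_n^2-\E[Z^2\1(|Z|\le\tau a)]\big|=O(a^2).
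\end{gathered}
\end{equation}

For $u=(k,l)$, let $R_u=B_u\bar B_u'-\1(u\in U)M_k(s)$. The difference in \eqref{eq:Q1} equals $\sum_u(Z_u^2-\sigma_n^2)R_u$. We have $\|R_u\|_F\le2$, and we claim that
\begin{equation}\label{eq:R}
\sum_u\|R_u\|_F^{q/2}=o(N).
\end{equation}
By dominated convergence,
\[
\sum_{u\notin U}\|B_u\|_F^q\le\sum_{w\in\Z^2}|h_w|^q\,\#\{z\in U:z-w\notin U\}=o(N).
\]
So the indices $u\notin U$ contribute $o(N)$ to \eqref{eq:R}, by \eqref{eq:B} and the Cauchy--Schwarz inequality.

Now let $u\in U$. If $B_u$ and $\bar B_u$ are extended to all $(i,t)\in\Z^2$ by their defining formulas, the product $B_u\bar B_u'$ becomes $M_k(s)$. Therefore
\[
\|R_u\|_F\le(1-\|B_u\|_F^2)^{1/2}+(1-\|\bar B_u\|_F^2)^{1/2}.
\]
This tends to zero, uniformly in $n$, as the distance from $u$ to $U^c$ grows. Only $O(n+p)=o(N)$ points of $U$ lie within a fixed distance of $U^c$. This proves \eqref{eq:R}. The same estimate then holds with the exponents $1$ and $2$.

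Split $Z_u^2-\sigma_n^2$ into three terms: $Z_u^2\1(|Z_u|>a)$, the centered version of $Z_u^2\1(|Z_u|\le a)$, and a constant of order $a^2/N$. Consider the Frobenius norms of the three resulting sums, and use \eqref{eq:kar} and \eqref{eq:R}. The first has $(q/2)$th moment $o(a^q)$, by subadditivity. The second has second moment $o(a^4)$, by orthogonality. The third is $o(a^2)$. This proves \eqref{eq:Q1}.

The difference in \eqref{eq:Q2} is
\[
\sum_{(i,t)\in U}\big(Z_{it}^2\1(|Z_{it}|\le\tau a)-\sigma_n^2\big)M_i .
\]
For large $n$, its mean squared Frobenius distance from its expectation is at most $c\tau^{4-\alpha}a^4$, with $c$ independent of $\tau$. For fixed $\tau$, the expectation has Frobenius norm $O(a^2/p)\|\sum_{i\le p}M_i\|_F$. Since $\tr(M_iM_j')\to0$ as $|i-j|\to\infty$, we have $\|\sum_{i\le p}M_i\|_F=o(p)$. This proves \eqref{eq:Q2}. \qed

\subsection{Proof of Theorem~\ref{thm:W}}
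Below, $(\epsilon_u)$ are iid symmetric signs, independent of everything else, and a tilde denotes an independent copy.

\subsection*{The case $\alpha\le2$}
Here $q<2$, so $\theta=\max(1-1/q,0)<1/2$. By \eqref{eq:B}, Lemma~\ref{lem:cov} and $\tr T=n$,
\[
\sum_{u,w}\|B_u\bar B_w'\|_F^q\le cN^2,\qquad
\sum_{u,w}\|B_u\bar B_w'\|_F^2=p^2\tr T^2\le cN^2n^{2\theta-1}.
\]
For $q<r<\alpha$ we obtain
\[
\E\|W_n(s)\|_F^r\le c\sum_{u\ne w}\|B_u\bar B_w'\|_F^r\le cN^2n^{-(1-2\theta)(r-q)/(2-q)}.
\]
The first inequality follows from subadditivity if $r\le1$, and from (F1) and two applications of (F4) in the Appendix if $r>1$. The second is H\"older's inequality.

By assumption, $n\ge N^\eta$ for some $\eta>0$. Thus $\|W_n(s)\|_F=O_\P(N^{e(r)})$, where
\[
e(r)=\frac1r\Big(2-\eta(1-2\theta)\frac{r-q}{2-q}\Big).
\]
For $r$ close to $\alpha$ we have $e(r)<2/\alpha$. This proves part (1).

\subsection*{Comparison of linear series}
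The idea of combining Lindeberg's method with Stahl's theorem is due to Tropp \cite{Tr26}. The bounds in \cite{Tr26} and in Brailovskaya and van Handel \cite{BvH} contain an error term of order $\sigma_*\sqrt{\log p}$, where $\sigma_*^2$ is the weak variance of the sum. Under long memory this term need not be negligible. We remove it, at the price of a constant factor, by placing the logarithm of the trace exponential inside the expectation.

In the next two lemmas, $(A_u)$ is a finite family of $p\times p$ matrices and $\ell=\log(2p)$.

\begin{lemma}\label{lem:bdd}
Let $\zeta_u$ be independent and centered, with variances $\nu_u^2$ and $|\zeta_u|\,\|A_u\|\le R$. Then
\[
\E\Big\|\sum_u\zeta_uA_u\Big\|\le30\,\E\Big\|\sum_u\nu_u\epsilon_uA_u\Big\|+R\ell .
\]
\end{lemma}

\begin{proof}
Replace each $A_u$ by its symmetric dilation $\left(\begin{smallmatrix}0&A_u\\A_u'&0\end{smallmatrix}\right)$. By scaling, assume $R=1$ and $\|A_u\|=1$. For every linear combination $Y$ of the dilations,
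\begin{equation}\label{eq:soft}
\|Y\|\le\log\tr e^Y\le\|Y\|+\ell .
\end{equation}
Fix $Y$ and $u$, and put $\phi(t)=\log\tr e^{Y+tA_u}$. By Theorem~\ref{thm:stahl}, $\phi(t)-\phi(0)$ is the cumulant generating function of a probability law on $[-1,1]$. Thus $\phi''(t)$ and $\phi'''(t)$ are the variance and the third central moment of a law on $[-1,1]$. Hence $|\phi'''|\le2\phi''$, and
\[
e^{-2}\phi''(0)\le\phi''(t)\le e^2\phi''(0),\qquad |t|\le1.
\]
As $|\zeta_u|\le1$, Taylor's formula gives $\E\phi(\zeta_u)-\phi(0)\le\frac12e^2\nu_u^2\phi''(0)$. On the other hand,
\[
\E\phi(30\nu_u\epsilon_u)-\phi(0)=\frac12\int_0^{30\nu_u}(30\nu_u-t)\big(\phi''(t)+\phi''(-t)\big)\,dt\ge29e^{-2}\nu_u^2\phi''(0),
\]
where we kept only the range $0\le t\le\nu_u\le1$. Since $e^4<58$, we conclude that $\E\phi(\zeta_u)\le\E\phi(30\nu_u\epsilon_u)$. Now replace the $\zeta_u$ by $30\nu_u\epsilon_u$ one at a time, conditionally on the other summands, and apply \eqref{eq:soft}.
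\end{proof}

Call a symmetric random variable $\xi$ \emph{$\mu$-admissible} if
\[
\E\xi^2\le1,\qquad \E\xi^4\le\mu^4,\qquad \E[\xi^2\1(|\xi|>\mu/\ell)]\le\ell^{-2}.
\]
The error term in the next lemma resembles the one in Lata\l a's inequality \cite{La} for matrices with independent entries.

\begin{lemma}\label{lem:lin}
If the $\xi_u$ are iid and $\mu$-admissible, then, with an absolute constant $c$,
\[
\E\Big\|\sum_u\xi_uA_u\Big\|\le c\,\E\Big\|\sum_u\epsilon_uA_u\Big\|+c\mu\Big(\sum_u\|A_u\|_F^4\Big)^{1/4}.
\]
\end{lemma}

\begin{proof}
Put $J=\E\|\sum_u\epsilon_uA_u\|$, $\Lambda=\mu(\sum_u\|A_u\|_F^4)^{1/4}$ and $R=\Lambda/\ell$. Write $\xi_u=\zeta_u+\eta_u$ with $\zeta_u=\xi_u\1(|\xi_u|\,\|A_u\|_F\le R)$. Lemma~\ref{lem:bdd} and (F2) give
\[
\E\Big\|\sum_u\zeta_uA_u\Big\|\le30J+\Lambda .
\]

For the remainder, let $\hat A_u$ be the dilations and put $V=\sum_u\E\eta_u^2\,\hat A_u^2$. Since $\|A_u\|_F\le\Lambda/\mu$, we have $|\xi_u|>\mu/\ell$ whenever $\eta_u\ne0$. Hence $\E\eta_u^2\le\ell^{-2}$. Also $\E\eta_u^2\le\mu^4\|A_u\|_F^2/R^2$. Using (F3) for the first bound, we get
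\[
\|V\|\le\ell^{-2}\,\E\Big\|\sum_u\epsilon_uA_u\Big\|^2\le c\,\ell^{-2}J^2,\qquad \tr V\le2\Lambda^4/R^2=2\ell^2\Lambda^2 .
\]
The logarithms cancel in the product, so $\tr V^2\le cJ^2\Lambda^2$. The $\eta_u$ are independent and symmetric, and $\tr(\hat A_u\hat A_w\hat A_u\hat A_w)\le\tr(\hat A_u^2\hat A_w^2)$. Therefore
\[
\E\tr\Big(\sum_u\eta_u\hat A_u\Big)^4\le\sum_u\E\eta_u^4\tr\hat A_u^4+3\tr V^2\le2\Lambda^4+cJ^2\Lambda^2 .
\]
Thus $\E\|\sum_u\eta_uA_u\|\le c(J+\Lambda)$.
\end{proof}

\subsection*{Comparison of bilinear forms}
From now on $\alpha>2$ and $\rho=\rho_n(s)$. Define
\[
A_{uw}=B_u\bar B_w'+B_w\bar B_u',\qquad \cA(x,y)=\sum_{u\ne w}x_uy_wA_{uw},\qquad \psi=\E\|\cA(\epsilon,\tilde\epsilon)\|.
\]
Then $W_n(s)=\frac12\cA(Z,Z)$. Also put
\[
Y=\sum_{u,w}g_u\tilde g_wA_{uw}=G(0)\tilde G(s)'+\tilde G(0)G(s)'.
\]
This matrix is the difference of the two copies of $G(0)G(s)'$ built from the independent noises $(g\pm\tilde g)/\sqrt2$. By Jensen's inequality and the triangle inequality,
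\begin{equation}\label{eq:Y}
\rho\le\E\|Y\|\le2\rho .
\end{equation}
By \eqref{eq:B}, $\sum_u\|A_{uu}\|_F^2\le4N$ and $\E[\|G(0)\|_F\|G(s)\|_F]\le N$. Together with (F2) and \eqref{eq:Y}, this gives
\begin{equation}\label{eq:psi}
\E\|Y-\cA(g,\tilde g)\|\le2\sqrt N,\qquad \psi\le c(\rho+\sqrt N),\qquad \rho\le2N.
\end{equation}

The next lemma bounds the error terms of Lemma~\ref{lem:lin} by $\rho$ itself. This is why no condition other than \eqref{eq:G} appears in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:kappa}
The numbers $\kappa_u=\sum_w\|A_{uw}\|_F^2$ satisfy $\sum_u\kappa_u\le cN\rho$ and $\sum_u\kappa_u^2\le cN\rho^2$.
\end{lemma}

\begin{proof}
Both sums are finite by \eqref{eq:B}. For bounded weights $\omega_u$, let
\[
Y_\omega=\sum_{u,w}\omega_ug_u\tilde g_wA_{uw}
=\Big(\sum_u\omega_ug_uB_u\Big)\tilde G(s)'+\tilde G(0)\Big(\sum_u\omega_ug_u\bar B_u\Big)'.
\]
Then $\sum_u\omega_u\kappa_u=\E\tr(YY_\omega')$. This trace is at most $\|Y\|$ times the nuclear norm of $Y_\omega$. The nuclear norm of a product is at most the product of the Frobenius norms of the factors, and here the factors are independent. Also $\E\|Y\|^2\le c\rho^2$, by (F3) and \eqref{eq:Y}. The Cauchy--Schwarz inequality now yields
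\[
\sum_u\omega_u\kappa_u\le c\rho\sqrt N\Big(\sum_u\omega_u^2\big(\|B_u\|_F^2+\|\bar B_u\|_F^2\big)\Big)^{1/2}.
\]
The choice $\omega_u=1$ gives the first claim. The choice $\omega_u=\kappa_u$, with $\|B_u\|_F,\|\bar B_u\|_F\le1$, gives the second.
\end{proof}

\begin{lemma}\label{lem:bil}
If the $\xi_u$ are iid and $\mu$-admissible with $\mu=bN^{-1/4}$, then, with an absolute constant $c$,
\[
\E\|\cA(\xi,\tilde\xi)\|\le c\big(\psi+b\sqrt\rho+b^2(\rho/N)^{1/4}\big).
\]
\end{lemma}

\begin{proof}
Since $\|A_{uw}\|_F\le2$, expanding the fourth power gives
\[
\E\Big\|\sum_{w\ne u}\tilde\xi_wA_{uw}\Big\|_F^4\le3\kappa_u^2+4\mu^4\kappa_u,\qquad
\E\Big\|\sum_{u\ne w}\epsilon_uA_{uw}\Big\|_F^4\le3\kappa_w^2 .
\]
Apply Lemma~\ref{lem:lin} conditionally on $\tilde\xi$ to replace $\xi$ by $\epsilon$. Then apply it conditionally on $\epsilon$ to replace $\tilde\xi$ by $\tilde\epsilon$. By Jensen's inequality,
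\[
\E\|\cA(\xi,\tilde\xi)\|\le c\psi+c\mu\Big(\sum_u\kappa_u^2+\mu^4\sum_u\kappa_u\Big)^{1/4}.
\]
It remains to insert Lemma~\ref{lem:kappa}.
\end{proof}

We shall take $b$ to be a constant multiple of $a$. Then $\mu=N^{1/\alpha-1/4+o(1)}$ grows like a positive power of $N$, while $\ell\le\log(2N)$. So the third admissibility condition holds for large $n$ whenever $\E|\xi|^r$ stays bounded for some $r>2$.

\subsection*{Sufficiency of the Gaussian condition}
By (F1), $\E\|W_n(s)\|\le c\,\E\|\cA(\epsilon Z,\tilde\epsilon\tilde Z)\|$. Let $\xi_u=\epsilon_uZ_u\1(|Z_u|\le a)$. Orthogonality, \eqref{eq:kar} and Lemma~\ref{lem:kappa} give
\[
\E\big\|\cA(\epsilon Z,\tilde\epsilon\tilde Z)-\cA(\xi,\tilde\xi)\big\|_F^2\le2\,\E[Z^2\1(|Z|>a)]\sum_u\kappa_u\le c\,a^2\rho .
\]
By \eqref{eq:kar}, Lemma~\ref{lem:bil} applies to $\xi$ with $b=ca$ for large $n$. With \eqref{eq:psi}, we obtain
\[
\E\|W_n(s)\|\le c\big(\rho+\sqrt N+a\sqrt\rho+a^2(\rho/N)^{1/4}\big).
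\]
Since $2<\alpha<4$, we have $\sqrt N=o(a^2)$ and $a^2=o(N)$. This proves part (2).

\subsection*{Necessity of the Gaussian condition}
Fix $\tau\in(0,1)$ and put $t_n=c_0\tau^2a^2$. The event $\{k_\tau=0\}$ has limiting probability $\exp(-\tau^{-\alpha})>0$. So the hypothesis of part (3) implies
\begin{equation}\label{eq:cond}
\P\big(\|C_n(s)\|>t_n\,\big|\,k_\tau=0\big)\to0.
\end{equation}
Under this conditioning the noise variables remain independent. Let $Z^{(1)},Z^{(2)}$ be independent fields with the conditional law, and put
\[
z=\tfrac12(Z^{(1)}+Z^{(2)}),\qquad \zeta=\tfrac12(Z^{(1)}-Z^{(2)}).
\]
Take further independent Bernoulli$(1/2)$ variables $\chi_u$, and set
\[
x_u=\chi_u\epsilon_u\zeta_u,\qquad y_u=(1-\chi_u)\tilde\epsilon_u\zeta_u .
\]
Each of the four fields $z\pm x\pm y$ selects either $Z^{(1)}_u$ or $Z^{(2)}_u$ at every site, independently of their values. Hence each has the conditional law.

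Let $f$ be the quadratic map that sends the noise to $C_n(s)$. Since $x_uy_u=0$,
\[
f(z+x+y)+f(z-x-y)-f(z+x-y)-f(z-x+y)=4\cA(x,y).
\]
Thus \eqref{eq:cond} gives $\P(\|\cA(x,y)\|>t_n)\to0$. Let $\Psi=\E[\|\cA(x,y)\|\mid\chi,\zeta]$. By (F3) and the Paley--Zygmund inequality, the conditional probability that $\|\cA(x,y)\|\ge\Psi/2$ is at least a positive absolute constant. Therefore
\[
\P(\Psi>2t_n)\to0.
\]

Define $\Psi^*$ like $\Psi$, with $\min(|\zeta_u|,1)$ in place of $\zeta_u$. By (F2), $\Psi^*\le\min(\Psi,\psi)$. For large $n$ and all $u$,
\[
\E\min(|\zeta_u|,1)\ge c_1:=\tfrac12\E\min(|Z-\tilde Z|/2,1)>0,
\]
and $c_1$ does not depend on $\tau$. The form $\cA$ involves only pairs $u\ne w$, for which $(\chi_u,\zeta_u)$ and $(\chi_w,\zeta_w)$ are independent. Jensen's inequality in $(\chi,\zeta)$, followed by (F2), therefore gives the first inequality in
\[
\tfrac14c_1^2\,\psi\le\E\Psi^*\le2t_n+\psi\,\P(\Psi>2t_n).
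\]
Hence $\psi\le16t_n/c_1^2$ for large $n$.

Finally, a standard normal variable is $\tau aN^{-1/4}$-admissible for large $n$. By \eqref{eq:Y}, \eqref{eq:psi}, and Lemma~\ref{lem:bil} with $b=\tau a$,
\[
\rho\le2\sqrt N+c\big(\psi+\tau a\sqrt\rho+\tau^2a^2\big)\le2\sqrt N+\tfrac12\rho+c\,\tau^2a^2,
\]
where the constants do not depend on $\tau$. Thus $\limsup_n\rho/a^2\le c\tau^2$. Letting $\tau\downarrow0$ proves part (3). \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
By \eqref{eq:Y} and stationarity, $\rho_n(s)\le2\,\E\|G\tilde G'\|$ for every $s$.

\subsection*{The upper bound}
We show that
\begin{equation}\label{eq:chaos}
\E\|G\tilde G'\|\le c\,\Theta\log N,\qquad \Theta=p\|T\|+\|p\,\E[GTG']\|^{1/2}.
\end{equation}
Part (1) then follows from Lemma~\ref{lem:cov}, because $p^{1/2+\theta}\le p$. The proof iterates the matrix Khintchine inequality, a method developed systematically in \cite{BLNH}.

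As $G$ is a Gaussian vector of dimension $N$, we can write $G=\sum_{k=1}^Ng_kF_k$ in law, with deterministic matrices $F_k$. Here $\sum_kF_k'F_k=pT$. Each row of $G$ has covariance $T$, so by the Cauchy--Schwarz inequality the covariance operator of $G$ has norm at most $p\|T\|$. Equivalently,
\begin{equation}\label{eq:frame}
\Big\|\sum_kx_kF_k\Big\|_F^2\le p\|T\|\,|x|^2,\qquad x\in\R^N.
\end{equation}
Let $H$ be the $p\times Np$ matrix $[F_1\tilde G',\dots,F_N\tilde G']$. Applying Theorem~\ref{thm:nck} conditionally on $\tilde G$ gives
\[
\E\|G\tilde G'\|\le c\sqrt{\log N}\,\big(\E\|\sqrt p\,\tilde GT^{1/2}\|+\E\|H\|\big).
\]
We apply Theorem~\ref{thm:nck} again to both terms. For $\sqrt p\,\tilde GT^{1/2}$, the two variance matrices are $p\,\E[GTG']$ and $p^2T^2$. Both have norm at most $\Theta^2$.

Next, $H=\sum_l\tilde g_lH_l$ with $H_l=[F_1F_l',\dots,F_NF_l']$, and $\sum_lH_lH_l'=p\,\E[GTG']$. For unit vectors $y=(y_k)$ and $z=(z_l)$ in $(\R^p)^N$,
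\[
\sum_lz_l'H_ly=\sum_{i,j,t}\Big(\sum_ky_k(j)F_k\Big)_{it}\Big(\sum_lz_l(i)F_l\Big)_{jt}\le p\|T\|,
\]
by the Cauchy--Schwarz inequality and \eqref{eq:frame}. Hence $\|\sum_lH_l'H_l\|\le\Theta^2$. This proves \eqref{eq:chaos}.

Since $a^2=n^{2(1+\beta)/\alpha+o(1)}$, the first assertion of part (2) follows from part (1).

\subsection*{The lower bounds}
Suppose first that the rows of $G$ are independent. Let $G_1$ consist of the first $\lfloor p/2\rfloor$ rows of $G(0)$, and let $G_2$ consist of the last $\lceil p/2\rceil$ rows of $G(s)$. These matrices are independent, and $G_1G_2'$ is a submatrix of $G(0)G(s)'-n\Sigma(s)$. If $y$ is a leading unit eigenvector of $T$, then $\E[G_j\mid G_jy]=G_jyy'$ for $j=1,2$. Jensen's inequality gives
\begin{equation}\label{eq:low1}
\rho_n(s)\ge\E|G_1y|\;\E|G_2y|\ge c\,p\|T\|.
\end{equation}
For the first filter in Example~\ref{ex:two}, every entry of $T$ is at least $c\sum_{j=1}^n(2n)^{2d-2}\ge c\,n^{2d-1}$. So $\|T\|\ge c\,n^{2d}$ and $\rho_n(s)\ge c\,pn^{2d}$.

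Suppose next that the columns of $G$ are independent, and write $\Sigma=\Sigma(0)$. For $V=G(0)G(s)'-n\Sigma(s)$, Wick's formula gives
\[
\E[VV']=n(\tr\Sigma)\Sigma+\1(s=0)\,n\Sigma^2 .
\]
Since $Y$ has the law of $V-\tilde V$ and $\tr\Sigma=p$, we get $c\rho_n(s)^2\ge\E\|Y\|^2\ge2N\|\Sigma\|$. For the second filter in Example~\ref{ex:two}, we have $\|\Sigma\|\ge c\,p^{2d}$ as above. Hence $\rho_n(s)\ge c\,p^d\sqrt N$.

Now let $\theta>d^*$. If $d^*\ge0$, choose $d\in(d^*,\theta)$. Both filters then belong to $\ell^q$, and for one of them $\rho_n(s)/a^2\to\infty$ for every $s$. If $d^*<0$, then $p/a^2\to\infty$, and by \eqref{eq:low1} the iid field is a counterexample. Theorem~\ref{thm:main} completes the proof of part (2).

\subsection*{Absolutely summable coefficients}
Let $G_0$ be a $p\times n$ matrix of iid standard normal variables. The matrix $G$ is a linear combination of copies of $G_0$ with coefficients $h_{kl}$. Therefore
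\[
\E\|G\tilde G'\|\le\|h\|_1^2\,\E\|G_0\tilde G_0'\|\le2\|h\|_1^2\sqrt p\,(\sqrt p+\sqrt n).
\]
For the last step, condition on $\tilde G_0$, which has rank at most $p$, and use (F5) twice. Since $\sqrt N=o(a^2)$, the condition $p=o(a^2)$ implies \eqref{eq:G}.

Conversely, $\rho_n(0)\ge\E\|G\|^2-n\|\Sigma(0)\|\ge p-n\|h\|_1^2$. If $p\ge2n\|h\|_1^2$, then $p\le2\rho_n(0)$; otherwise $p\le c\sqrt N$. So $\rho_n(0)=o(a^2)$ implies $p=o(a^2)$. This proves part (3). \qed

\appendix
\section{Results used in the proofs}

\begin{theorem}[Stahl \cite{St}]\label{thm:stahl}
For real symmetric matrices $Y$ and $A$ of the same size, there is a finite positive measure $\nu$ on $[\lambda_{\min}(A),\lambda_{\max}(A)]$ such that $\tr e^{Y+tA}=\int e^{tx}\,\nu(dx)$ for all $t\in\R$.
\end{theorem}

In \cite{St} this is stated for $\tr e^{Y-tA}$ with $A\ge0$ and $t\ge0$. The form above follows by adding a multiple of the identity to $A$ and by analytic continuation.

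\begin{theorem}[{\cite[Theorem 4.1.1]{Tr15}}]\label{thm:nck}
For finitely many $m_1\times m_2$ matrices $A_k$ and iid standard normal $g_k$,
\[
\E\Big\|\sum_kg_kA_k\Big\|\le\sqrt{2\log(m_1+m_2)}\,\max\Big(\Big\|\sum_kA_kA_k'\Big\|,\Big\|\sum_kA_k'A_k\Big\|\Big)^{1/2}.
\]
\end{theorem}

The following facts are standard; see \cite{dlPG,LT}. In (F1)--(F3), the coefficients lie in an arbitrary normed space and the constants are absolute.

\begin{itemize}
\item[(F1)] \emph{Decoupling and symmetrization.} For independent centered $Z_u$ and $1\le r\le2$,
\[
\E\Big\|\sum_{u\ne w}Z_uZ_wA_{uw}\Big\|^r\le c\,\E\Big\|\sum_{u\ne w}\epsilon_uZ_u\,\tilde\epsilon_w\tilde Z_wA_{uw}\Big\|^r .
\]
\item[(F2)] \emph{Contraction.} The quantity $\E\|\sum_u\epsilon_ux_uA_u\|$ is a non-decreasing function of each $|x_u|$. Also $\E\|\sum_u\epsilon_uA_u\|\le\sqrt{\pi/2}\,\E\|\sum_ug_uA_u\|$.
\item[(F3)] \emph{Kahane--Khintchine inequality.} If $Y$ is a series with independent signs or standard normal variables, then $\E\|Y\|^2\le c(\E\|Y\|)^2$. By iteration, the same holds for $\sum_{u,w}\epsilon_u\tilde\epsilon_wA_{uw}$ and $\sum_{u,w}g_u\tilde g_wA_{uw}$.
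\item[(F4)] For iid symmetric $\xi_u$ and $1\le r\le2$, we have $\E\|\sum_u\xi_uA_u\|_F^r\le\E|\xi_1|^r\sum_u\|A_u\|_F^r$.
\item[(F5)] An $m_1\times m_2$ matrix of iid standard normal variables has expected spectral norm at most $\sqrt{m_1}+\sqrt{m_2}$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{ABP} A. Auffinger, G. Ben Arous and S. P\'ech\'e. Poisson convergence for the largest eigenvalues of heavy tailed random matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 589--610.
\bibitem{BLNH} A. S. Bandeira, K. Lucca, P. Nizi\'c-Nikolac and R. van Handel. Matrix chaos inequalities and chaos of combinatorial type. arXiv:2412.18468.
\bibitem{BCHJ} B. Basrak, Y. Cho, J. Heiny and P. Jung. Extreme eigenvalue statistics of $m$-dependent heavy-tailed matrices. arXiv:1910.08511.
\bibitem{BvH} T. Brailovskaya and R. van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34 (2024).
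\bibitem{DHMX} R. A. Davis, J. Heiny, T. Mikosch and X. Xie. Extreme value analysis for the sample autocovariance matrices of heavy-tailed multivariate time series. \emph{Extremes} 19 (2016), 517--547.
\bibitem{DMP} R. A. Davis, T. Mikosch and O. Pfaffel. Asymptotic theory for the sample covariance matrix of a heavy-tailed multivariate time series. \emph{Stochastic Process. Appl.} 126 (2016), 767--799.
\bibitem{DPS} R. A. Davis, O. Pfaffel and R. Stelzer. Limit theory for the largest eigenvalues of sample covariance matrices with heavy-tails. \emph{Stochastic Process. Appl.} 124 (2014), 18--50.
\bibitem{DR} R. A. Davis and S. I. Resnick. Limit theory for the sample covariance and correlation functions of moving averages. \emph{Ann. Statist.} 14 (1986), 533--558.
\bibitem{dlPG} V. H. de la Pe\~na and E. Gin\'e. \emph{Decoupling: From Dependence to Independence.} Springer, 1999.
\bibitem{HM17} J. Heiny and T. Mikosch. Eigenvalues and eigenvectors of heavy-tailed sample covariance matrices with general growth rates: the iid case. \emph{Stochastic Process. Appl.} 127 (2017), 2179--2207.
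\bibitem{HM} J. Heiny and T. Mikosch. Large sample autocovariance matrices of linear processes with heavy tails. arXiv:2001.05056.
\bibitem{HK} L. Horv\'ath and P. Kokoszka. Sample autocovariances of long-memory time series. \emph{Bernoulli} 14 (2008), 405--418.
\bibitem{KT} P. Kokoszka and M. S. Taqqu. Parameter estimation for infinite variance fractional ARIMA. \emph{Ann. Statist.} 24 (1996), 1880--1913.
\bibitem{La} R. Lata\l a. Some estimates of norms of random matrices. \emph{Proc. Amer. Math. Soc.} 133 (2005), 1273--1282.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces.} Springer, 1991.
\bibitem{MNT} F. Merlev\`ede, J. Najim and P. Tian. Unbounded largest eigenvalue of large sample covariance matrices: asymptotics, fluctuations and applications. arXiv:1802.01874.
\bibitem{Re} S. I. Resnick. \emph{Heavy-Tail Phenomena: Probabilistic and Statistical Modeling.} Springer, 2007.
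\bibitem{So} A. Soshnikov. Poisson statistics for the largest eigenvalues of Wigner random matrices with heavy tails. \emph{Electron. Commun. Probab.} 9 (2004), 82--91.
\bibitem{St} H. R. Stahl. Proof of the BMV conjecture. \emph{Acta Math.} 211 (2013), 255--290.
\bibitem{Tr15} J. A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8 (2015), 1--230.
\bibitem{Tr26} J. A. Tropp. Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365.
\end{thebibliography}
\end{document}
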